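\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hh}{\hat{H}^{1}_{\infty}}
\newcommand{\Zh}{\hat{Z}^{1}_{\infty}}
\DeclareMathOperator{\res}{Res}

\title{\bf The first cohomology and the reductivity of vertex algebras without the composability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a meromorphic open-string vertex algebra. Huang and Qi proved that if every derivation from $V$ to a $\Z$-graded bimodule is the sum of an inner derivation and a zero-mode derivation, then the left $V$-modules satisfying a composability condition are completely reducible. They conjectured the converse. We remove the composability condition by determining exactly when their hypothesis holds: it holds if and only if $V$ is a finite-dimensional semisimple associative algebra with a derivation. In particular, the converse fails for every rational vertex operator algebra with nonzero conformal element.

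For a vertex operator algebra of CFT type, we then deduce the complete reducibility of all left modules from a weaker hypothesis, imposed only on bimodules with positive weights. When $L(1)V_{(1)}=0$, this weaker hypothesis holds if and only if $V$ is holomorphic. We also determine the algebras obtained from each smaller lower bound on the weights, and we show that no larger bound suffices.
\end{abstract}

\section{Introduction}

By a theorem of Hochschild \cite{Ho}, a finite-dimensional associative algebra over $\C$ is semisimple exactly when all its derivations into bimodules are inner. One would like a counterpart for vertex algebras, where complete reducibility is much harder to verify. A suitable cohomology theory was introduced by Huang \cite{H2}. Qi \cite{Q1} extended it to the meromorphic open-string vertex algebras of \cite{H1}, which need not be commutative.

For such an algebra $V$ and a $V$-bimodule $M$, the first cohomology $\Hh(V,M)$ is the space of derivations modulo inner derivations. It has a subspace $\Zh(V,M)$ represented by zero modes of suitable elements of weight $1$. The main theorem of Huang and Qi \cite[Theorem 5.5]{HQ} assumes the condition
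\[
\Hh(V,M)=\Zh(V,M)\quad\text{for every $\Z$-graded $V$-bimodule $M$.}\tag{C}
\]
It concludes that a left $V$-module is completely reducible provided that it satisfies a composability condition. This condition asks that certain products of vertex operators and projections converge to rational functions with controlled poles. Huang and Qi also conjectured that (C) holds whenever all left modules are completely reducible.

Composability has been verified under additional assumptions in \cite[Section 6]{HQ}, \cite{H3} and \cite{Q3}. In \cite{Q3}, Qi also identified the composable extensions of two left modules with a first cohomology group. In the direction of the conjecture, Qi \cite{Q2} proved $\Hh=\Zh$ for $\N$-graded modules over the standard rational affine, Virasoro and lattice algebras. Han \cite{Ha} recently showed that all derivations of a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type are zero modes. In these last two results, the right action on the coefficients is determined by the left action.

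In this paper we remove the composability condition from the theorem of Huang and Qi and decide their conjecture. Our main theorem (Theorem \ref{main}) says that (C) holds if and only if $V$ is a finite-dimensional semisimple associative algebra with $Y(u,x)v=(e^{xD}u)v$. In that case every left module is completely reducible. So the implication is true with no condition on the modules, but its converse is false, and (C) is too strong to hold for any vertex operator algebra with nonzero conformal element.

We therefore also weaken the hypothesis. For $N\in\Z$, let $(\mathrm{C}_N)$ be condition (C) restricted to bimodules whose weights are at least $N$. For an $\N$-graded algebra, the argument in \cite{HQ} uses only $(\mathrm{C}_0)$, as noted in \cite{Q2}. For a vertex operator algebra $V$ of CFT type, we prove that the still weaker condition $(\mathrm{C}_1)$ implies the complete reducibility of all left modules (Theorem \ref{voa}). No composability, simplicity or cofiniteness is assumed. When $L(1)V_{(1)}=0$, we obtain exact criteria (Theorem \ref{range}):
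\begin{enumerate}
\item $(\mathrm{C}_1)$ holds if and only if $V$ is holomorphic.
\item $(\mathrm{C}_0)$ holds if and only if $V$ is holomorphic, $V_{(1)}=0$ and $V$ has no nonzero derivation into itself. The moonshine module is an example.
\item For $N<0$, $(\mathrm{C}_N)$ holds if and only if $V=\C\one$.
\end{enumerate}
For $N\ge 2$, $(\mathrm{C}_N)$ does not imply complete reducibility. Thus the bound $N=1$ is optimal, and no choice of $N$ yields a criterion for rationality in general.

Our method does not attach a cocycle to an extension of modules, which is the step where composability enters in \cite{HQ}. We instead embed $V$ in a larger algebra with an ideal $M$ of cube zero, and twist the right action on $M$ by a unipotent automorphism $\sigma$. Then $\sigma-1$ is a derivation. Its first-order part may well be a zero mode, but its second-order part gives strong constraints on $V$.

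Section 2 fixes the conventions. In Section 3 we study the bimodule given by $\sigma=e^{tD}$, and in Section 4 we prove the main theorem. In Section 5 we construct a bimodule from a module and its contragredient. Section 6 contains the results on vertex operator algebras.

\section{Meromorphic open-string vertex algebras, bimodules and derivations}

We use the definitions of \cite[Section 2]{HQ}, including the convention made there that algebras and bimodules satisfy the pole-order condition. We recall what is needed.

A meromorphic open-string vertex algebra is a lower-bounded graded space $V=\coprod_{n\in\Z}V_{(n)}$ with a vacuum $\one$ and a vertex operator map $Y(u,x)v=\sum_n u_nv\,x^{-n-1}$ compatible with the grading. It satisfies
\[
Y(\one,x)=1_V,\qquad Y(u,x)\one=e^{xD}u,\qquad \frac{d}{dx}Y(u,x)=Y(Du,x)=[D,Y(u,x)],
\]
together with the rationality of products and iterates, and associativity. We write
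\[
E(u_1(z_1)\cdots u_{n-1}(z_{n-1})\,u_n)
\]
for the $\overline{V}$-valued rational function to which $Y(u_1,z_1)\cdots Y(u_{n-1},z_{n-1})u_n$ converges when $|z_1|>\cdots>|z_{n-1}|>0$. Put $z_n=0$. The poles of this function lie along the hyperplanes $z_i=z_j$. The \emph{pole-order condition} provides a function $p:V\times V\to\N$ such that, for $i<j$, the pole along $z_i=z_j$ has order at most $p(u_i,u_j)$. It matters for us that this bound does not depend on the elements between $u_i$ and $u_j$.

If $\cc$ stands for a string $c_1(z_1)\cdots c_r(z_r)$, then
\begin{equation}\label{ope}
\res_{x=y}E(\cc\,w(x)\,u(y)\,v)=E(\cc\,(w_0u)(y)\,v).
\end{equation}
Indeed, associativity says that for large $k$ the substitution $x=y+x_0$ turns the series $(x-y)^kY(w,x)Y(u,y)v\in V((x,y))$ into $x_0^kY(Y(w,x_0)u,y)v$. Applying $Y(c_1,z_1)\cdots Y(c_r,z_r)$ to this identity and taking the coefficient of $x_0^{k-1}$ gives \eqref{ope}.

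A $\Z$-graded \emph{$V$-bimodule} is a lower-bounded space $M=\coprod_{n\in\Z} M_{[n]}$ with an operator $D$ and vertex operators $Y^L(u,x)m$ and $Y^R(m,x)u$. The axioms say that these make $V\oplus M$, with zero product on $M$, a meromorphic open-string vertex algebra.

\begin{defn}
A \emph{derivation} is a weight-preserving linear map $f:V\to M$ such that
\[
f(Y(u,x)v)=Y^R(f(u),x)v+Y^L(u,x)f(v).
\]
The \emph{inner derivations} are the maps
\[
f_m(v)=\lim_{x\to0}\bigl(Y^L(v,x)m-e^{xD}Y^R(m,-x)v\bigr),\qquad m\in M_{[0]},\ Dm=0.
\]
For $b\in M_{[1]}$, put $g_b(v)=\res_xY^R(b,x)v$. This map is called a \emph{zero-mode derivation} if $e^{xD}Y^L(v,-x)b-Y^R(b,x)v$ is a Laurent polynomial for every $v\in V$.
\end{defn}

By \cite[Section 2]{HQ}, the equality $\Hh(V,M)=\Zh(V,M)$ means that every derivation is the sum of an inner derivation and a zero-mode derivation. When drawing consequences from it, we use only that the derivation has the form $f_m+g_b$. The Laurent polynomial requirement is never needed.

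\begin{lemma}\label{twist}
Let $\iota_1,\iota_2:V\to A$ be weight-preserving homomorphisms of meromorphic open-string vertex algebras, and let $M$ be a graded two-sided ideal of $A$. Then $M$ is a $V$-bimodule with
\[
Y^L(v,x)m=Y(\iota_1v,x)m,\qquad Y^R(m,x)v=Y(m,x)\iota_2v.
\]
If $f=\iota_2-\iota_1$ takes values in $M$, then $f$ is a derivation.
\end{lemma}

\begin{proof}
Each bimodule axiom, including the pole-order condition, is a special case of an axiom for $A$. The last assertion is the identity
\[
Y(\iota_2u,x)\iota_2v-Y(\iota_1u,x)\iota_1v=Y(f(u),x)\iota_2v+Y(\iota_1u,x)f(v).\qedhere
\]
\end{proof}

\begin{exam}\label{assoc}
We say that $V$ \emph{has no poles} if $Y(u,x)v\in V[[x]]$ for all $u,v$. Then $uv=u_{-1}v$ is an associative product, $D$ is a derivation of weight $1$ for it, and $Y(u,x)v=(e^{xD}u)v$. Conversely, this formula (cf.\ \cite{B}) makes every lower-bounded $\Z$-graded associative algebra with a derivation of weight $1$ a meromorphic open-string vertex algebra. Likewise, a lower-bounded graded bimodule for the associative algebra, with a compatible operator $D$, is a $V$-bimodule with $Y^L(u,x)m=(e^{xD}u)m$ and $Y^R(m,x)u=(e^{xD}m)u$. For such a bimodule, $f_m(v)=vm-mv$ and $g_b=0$.
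\end{exam}

\begin{rema}
A submodule of a left module $W$ is a graded subspace invariant under the vertex operators, and $W$ is completely reducible if it is a direct sum of irreducible submodules. This is the notion used in the proof in \cite{HQ} and in \cite{Q3}. One cannot also demand invariance under a prescribed operator $D_W$, as the example $V=\C$, $W=\C[D_W]$ shows.
\end{rema}

When $V$ is a vertex algebra, we use three standard facts.
\begin{enumerate}
\item Left modules satisfy the Jacobi identity \cite[Theorem 4.4.5]{LL}.
\item If a module $W$ has an operator $D$ with $[D,Y_W(v,x)]=\frac{d}{dx}Y_W(v,x)$, then $V\oplus W$ is a vertex algebra with $Y(w,x)v=e^{xD}Y_W(v,-x)w$ and $Y(W,x)W=0$ \cite[Section 4.8]{LL}. We call it the \emph{square-zero extension}.
\item On a bimodule, $Y^1(v,x)m=Y^L(v,x)m$ and $Y^2(v,x)m=e^{xD}Y^R(m,-x)v$ are two module structures. Both are compatible with $D$, and their vertex operators are mutually local (see \cite[Section 6]{HQ} and \cite[Section 2.1]{Q3}).
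\end{enumerate}

\section{A bimodule constructed from the operator $D$}

Let $V$ be any meromorphic open-string vertex algebra. Put $A=V\otimes\C[t]/(t^3)$, where $t$ has weight $-1$ and $Y$ and $D$ are extended linearly over $\C[t]$. Then $\sigma=e^{tD}$ is a weight-preserving automorphism of $A$. We apply Lemma \ref{twist} with $\iota_1$ the inclusion and $\iota_2=\sigma|_V$. This gives a $\Z$-graded bimodule and a derivation
\[
M_D=tV\oplus t^2V,\qquad F(v)=\sigma v-v=tDv+\tfrac12t^2D^2v.
\]

\begin{thm}\label{nopoles}
Suppose that $F=f_m+g_b$, where $m\in(M_D)_{[0]}$, $Dm=0$ and $b\in(M_D)_{[1]}$. Then $V$ has no poles, and there is $a\in V_{(1)}$ such that $Dv=va-av$ for all $v\in V$.
\end{thm}

\begin{proof}
Write $m=ta+t^2\tilde a$ and $b=tw+t^2\tilde w$. Then $Da=0$. Define operators on $V$ by
\[
\lambda v=a_{-1}v,\qquad \rho v=v_{-1}a,\qquad \alpha=\rho-\lambda,\qquad \delta=w_0,\qquad \gamma=\tilde w_0.
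\]

\emph{Step 1: The relations among these operators.}
Since $Da=0$, we have $Y(a,x)=\lambda$ and $Y(v,x)a=e^{xD}\rho v$. Associativity, with $a$ in each of the three positions, gives
\[
Y(\lambda u,x)=\lambda Y(u,x),\qquad Y(\rho u,x)=Y(u,x)\lambda,\qquad \rho Y(u,x)=Y(u,x)\rho.
\]
The operators $\lambda$, $\rho$ and $D$ commute, and $Y(\alpha u,x)=[Y(u,x),\lambda]$. Hence $Y(\alpha^ju,x)v$ is a linear combination of the series $\lambda^iY(u,x)\lambda^{j-i}v$. As $\lambda$ is a vertex operator, the pole-order condition shows that
\begin{equation}\label{bounded}
Y(\alpha^ju,x)v\in x^{-p(u,v)}V[[x]]\qquad\text{for all }j\in\N.
\end{equation}

The coefficient of $t$ in $F=f_m+g_b$ is
\begin{equation}\label{first}
D=\alpha+\delta.
\end{equation}
So $\delta$ commutes with $\lambda$, $\rho$ and $D$. Next, $g_b=b_0\sigma$ is a derivation, because it equals $F-f_m$. Extend the derivation identity bilinearly over $\C[t]$ and apply it to $\sigma^{-1}u$ and $\sigma^{-1}v$. We get
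\[
b_0Y(u,y)v=Y(b_0u,y)v+Y(e^{-tD}u,y)b_0v.
\]
The coefficient of $t^2$ is
\begin{equation}\label{second}
Y(Du,y)\delta v=Y(u,y)\gamma v+Y(\gamma u,y)v-\gamma Y(u,y)v.
\end{equation}
Taking $u=a$ and using $Da=\gamma a=0$, we see that $\gamma$ commutes with $\lambda$. Being a zero mode, it also commutes with $\rho$ and $D$. By \eqref{first}, $\gamma$ commutes with $\delta$.

\emph{Step 2: A bound on pole orders.}
Let $\cc=c_1(z_1)\cdots c_r(z_r)$ with $r\ge1$, and apply the corresponding vertex operators to \eqref{second}. The term containing $\gamma Y(u,y)v$ becomes the integral of $\frac{1}{2\pi i}E(\cc\,\tilde w(x)\,u(y)\,v)$ over a circle with $|y|<|x|<|z_r|$. This integral is the sum of the residues at $x=y$ and $x=0$. By \eqref{ope}, the first residue cancels the term containing $\gamma u$. Therefore
\begin{equation}\label{rec}
E(\cc\,(Du)(y)\,\delta v)=E(\cc\,u(y)\,\gamma v)-\res_{x=0}E(\cc\,\tilde w(x)\,u(y)\,v).
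\end{equation}

We claim that for all $k\in\N$ and all $\cc,u,v$, the function $E(\cc\,(D^ku)(y)\,\delta^kv)$ has a pole of order at most $p(c_1,u)$ along $z_1=y$. For $k=0$ this is the pole-order condition. For $k>0$, \eqref{rec} and $\gamma\delta=\delta\gamma$ express the function as
\[
E(\cc\,(D^{k-1}u)(y)\,\delta^{k-1}\gamma v)-\res_{x=0}E(\cc\,\tilde w(x)\,(D^{k-1}u)(y)\,\delta^{k-1}v).
\]
The induction hypothesis applies to both functions, the second with the longer string $\cc\,\tilde w(x)$. Taking a residue at $x=0$ does not increase the order of a pole along $z_1=y$. This proves the claim.

\emph{Step 3: The operator $\delta$ is nilpotent.}
Let $k=p(w,w)$. By Step 2, the $k$-th derivative in $y$ of $E(w(z)\,w(y)\,\delta^kv)$ has a pole of order at most $k$ along $z=y$. Each derivative raises the order of an existing pole by one, so the function itself is regular along $z=y$. By \eqref{ope}, $Y(\delta w,y)$ vanishes on $U=\delta^kV$.

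By \eqref{first}, it follows that $\frac{d}{dy}Y(w,y)=[Y(w,y),\lambda]$ on $U$. Since $\lambda U\subset U$, we can iterate:
\[
\frac{d^j}{dy^j}Y(w,y)v=Y(\alpha^jw,y)v\qquad(v\in U,\ j\in\N).
\]
By \eqref{bounded}, these derivatives have poles of bounded order at $y=0$. So $Y(w,y)v$ has no pole, and $\delta v=0$. Thus $\delta^{k+1}=0$.

\emph{Step 4: Conclusion.}
For arbitrary $u,v\in V$ and $j\ge k$, we now have
\[
\frac{d^j}{dx^j}Y(u,x)v=\sum_{i=0}^{k}\binom{j}{i}Y(\alpha^{j-i}\delta^iu,x)v.
\]
By \eqref{bounded}, the pole has order at most $\max_{i\le k}p(\delta^iu,v)$, independently of $j$. Hence $Y(u,x)v$ has no pole. In particular $\delta=0$ and $D=\alpha$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
For a meromorphic open-string vertex algebra $V$, the following are equivalent:
\begin{enumerate}
\item $\Hh(V,M)=\Zh(V,M)$ for every $\Z$-graded $V$-bimodule $M$.
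\item $V$ has no poles and is a finite-dimensional semisimple associative algebra.
\item $\Hh(V,M)=0$ for every $V$-bimodule $M$.
\end{enumerate}
If these conditions hold, then every left $V$-module is completely reducible. If $V$ is grading restricted, it suffices to assume the first condition for grading-restricted $M$.
\end{thm}

\begin{proof}
After Theorem \ref{nopoles}, what remains is an adaptation of the classical theory of separable algebras \cite{Ho}, \cite{VZ}.

(1)$\Rightarrow$(2). By Theorem \ref{nopoles}, $V$ has no poles. Let $\Omega$ be the kernel of the multiplication map $V\otimes V\to V$, with the outer bimodule structure and the operator $D\otimes1+1\otimes D$. By Example \ref{assoc}, $\Omega$ is a $\Z$-graded $V$-bimodule with no nonzero zero-mode derivations. So the derivation $v\mapsto v\otimes\one-\one\otimes v$ equals $f_m$ for some $m\in\Omega$. Write $\one\otimes\one-m=\sum_{i=1}^n x_i\otimes y_i$ with the $y_i$ linearly independent. Then
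\begin{equation}\label{sep}
\sum_ix_iy_i=\one,\qquad \sum_ivx_i\otimes y_i=\sum_ix_i\otimes y_iv\quad(v\in V).
\end{equation}
By the second identity, the span of the $x_i$ is a left ideal. By the first, $V$ acts faithfully on it. Hence $\dim V\le n^2$. If $\pi$ is a linear projection of a module onto a submodule, then $\sum_ix_i\pi y_i$ is a $V$-linear projection onto that submodule. So $V$ is semisimple.

We have used only the bimodules $M_D$ and $\Omega$. Both are grading restricted when $V$ is, which proves the last assertion of the theorem.

(2)$\Rightarrow$(3). The form $(u,v)=\operatorname{Tr}_V(uv)$, where the trace is that of left multiplication, is symmetric and nondegenerate. Let $\{x_i\}$ and $\{y_i\}$ be dual bases. The second identity in \eqref{sep} follows from $(vx_i,y_j)=(x_i,y_jv)$. The first follows from $(v,\sum_ix_iy_i)=\operatorname{Tr}_V(v)=(v,\one)$. The form is invariant under every derivation of the associative algebra, in particular under $D$ and the grading operator. So $\sum_ix_i\otimes y_i$ has weight $0$ and is annihilated by $D$.

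Let $M$ be a $V$-bimodule. For each of the series $Y^L(v,x)m$ and $e^{xD}Y^R(m,-x)v$, differentiating in $x$ amounts to replacing $v$ by $Dv$. Since $D$ has weight $1$, it is nilpotent on $V$, so both series are polynomials. Thus $Y^L$ and $Y^R$ have no poles. Setting the variables equal to $0$ in the axioms shows that $M$ is of the form in Example \ref{assoc}.

A derivation $f:V\to M$ satisfies $f(uv)=f(u)v+uf(v)$ and $f(\one)=0$. It commutes with $D$, since $f(e^{xD}u)=Y^R(f(u),x)\one=e^{xD}f(u)$. Hence $m=\sum_ix_if(y_i)$ has weight $0$ and $Dm=0$. By \eqref{sep},
\[
vm=\sum_ix_if(y_iv)=mv+f(v).
\]
So $f=f_m$ is inner.

(3)$\Rightarrow$(1) is clear.

Finally, assume (2) and let $W$ be a left $V$-module. As above, the vertex operators on $W$ are polynomials. So $W$ is a graded module for the associative algebra, and $Y_W(u,x)w=(e^{xD}u)w$. If $\pi$ is a weight-preserving projection onto a submodule, then $\sum_ix_i\pi y_i$ is a weight-preserving $V$-linear one. Hence every finite-dimensional submodule of $W$ is a direct sum of irreducible submodules. Since $W$ is the sum of its finite-dimensional submodules, it is completely reducible.
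\end{proof}

Each irreducible summand above has an operator $D_W$ of its own, namely the action of $-a$, with $a$ as in Theorem \ref{nopoles}.

\begin{cor}\label{conj}
A lower-bounded vertex algebra satisfies {\rm (C)} if and only if it is a finite product of copies of $\C$, concentrated in weight $0$. In particular, every rational vertex operator algebra with nonzero conformal element is a counterexample to the conjecture in {\rm\cite[Section 5]{HQ}}.
\end{cor}

\begin{proof}
A vertex algebra with no poles is a commutative associative algebra. If it is finite dimensional and semisimple, it is a product of copies of $\C$. Such a product has no nonzero derivations, so $D$ and the grading operator vanish. Now apply Theorem \ref{main}.
\end{proof}

\section{A bimodule constructed from a module and its contragredient}

From now on, $V$ is a vertex operator algebra of CFT type with conformal element $\omega$. Thus $V_{(n)}=0$ for $n<0$ and $V_{(0)}=\C\one$. The bimodule $M_D$ has elements of weight $-2$, so it gives no information under $(\mathrm{C}_N)$ for $N\ge-1$. In this section we construct a replacement.

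Every left module is a direct sum of modules which, after a shift of the grading, are $\N$-graded. Let $W=\coprod_{n\in\N}W_n$ be an $\N$-graded module with grading operator $\dd$, and let $W'=\coprod_nW_n^*$ be its contragredient. We assume nothing about $\dim W_n$ or about the action of $L(0)$. Note that $L(0)-\dd$ is a module endomorphism of $W$. For $v\in V_{(s)}$, we write $o(v)=v_{s-1}$.

\begin{prop}\label{key}
Let $l\in\N$, and assume that $V$ satisfies $(\mathrm{C}_{1-l})$. Let $w\in W_l$, $w'\in W_l^*$ and $v\in V_{(s)}$ be annihilated by $L(1)$, where $s\ge1$. Then $\langle w',o(v)w\rangle=0$.
\end{prop}

\begin{proof}
\emph{Step 1: A product $W\otimes W'\to V'((x))$.}
Put $r=s+2l-2$. For $\xi\in W$, $\xi'\in W'$ and $u\in V$, define
\begin{equation}\label{Y}
\langle\Y(\xi,x)\xi',u\rangle
=x^r\bigl\langle\xi',\,e^{x^{-1}L(-1)}Y_W(u,-x^{-1})e^{xL(1)}(-x^{-2})^{\dd}\xi\bigr\rangle.
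\end{equation}
For $\xi\in W_i$, $\xi'\in W_j^*$ and $u\in V_{(n)}$, this is a multiple of $x^{r+n-i-j}$.

Apart from the factor $x^r$, the map $\Y$ is obtained from $Y_W$ by the skew-symmetry and adjoint operations of \cite[Sections 5.4 and 5.5]{FHL}, with $\dd$ in place of $L(0)$. These operations preserve the Jacobi identity. The proof uses the operator $L(0)$ on $W$ only through the formula for conjugating $Y_W$ by $x^{L(0)}$, and that formula holds equally for $x^{\dd}$. So $\Y$ satisfies the Jacobi identity for an intertwining operator of type $\binom{V'}{W\,W'}$.

The derivative property acquires a correction. The Jacobi identity gives
\[
[L(0),\Y(\xi,x)]=\Y(L(0)\xi,x)+x\Y(L(-1)\xi,x).
\]
By \eqref{Y}, the operator $L(0)-\dd$ may be moved from $\xi'$ to $\xi$. Comparing with the power of $x$ found above, we obtain
\begin{equation}\label{der}
\frac{d}{dx}\Y(\xi,x)=\Y(L(-1)\xi,x)+x^{-1}\Y(T\xi,x),\qquad T=r+2(L(0)-\dd).
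\end{equation}

\emph{Step 2: A vertex algebra.}
Let $\partial$ be a variable and put
\[
A=V\oplus W[\partial]\oplus W'[\partial]\oplus V'.
\]
Let $V$ act $\C[\partial]$-linearly on the two middle summands. Put $D=L(-1)+\partial$ on these summands, and $D=L(-1)$ on $V$ and $V'$. Give $W_n\partial^i$ and $W_n^*\partial^i$ the weight $n+i+1-l$, and give $V_{(n)}^*$ the weight $n+s$. Define
\begin{equation}\label{prod}
Y(\xi\partial^i,x)(\xi'\partial^j)=(-1)^jx^{-i-j}\,\Y\bigl(T(T-1)\cdots(T-i-j+1)\xi,x\bigr)\xi'.
\end{equation}
By the choice of $r$, this product is compatible with the weights. It satisfies the Jacobi identity with the action of $V$, because $T$ is a module endomorphism. By \eqref{der} and $[L(-1),\Y(\xi,x)]=\Y(L(-1)\xi,x)$, it also satisfies
\[
\frac{d}{dx}Y(m,x)=Y(Dm,x)=[D,Y(m,x)]\qquad(m\in W[\partial]).
\]

Let $W[\partial]$ act as zero on $V'$. Then $W'[\partial]\oplus V'$ is a module for the square-zero extension $V\oplus W[\partial]$. Indeed, the Jacobi identity for a pair in $V\times W[\partial]$ has just been noted. For the reversed pair it follows by skew-symmetry and the derivative property. For two elements of $W[\partial]$ all its terms vanish. A second square-zero extension now makes $A$ a lower-bounded vertex algebra.

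\emph{Step 3: The derivation.}
The ideal $M=W[\partial]\oplus W'[\partial]\oplus V'$ has weights at least $1-l$. The only nonzero products within $M$ are those between $W[\partial]$ and $W'[\partial]$. The element $a=w+w'$ has weight $1$, and $a_0^3=0$. So $\sigma=e^{a_0}$ is a weight-preserving automorphism of $A$. By Lemma \ref{twist}, $M$ is a bimodule with right action twisted by $\sigma$, and $\sigma-1:V\to M$ is a derivation.

The operator $D$ is injective on $W[\partial]\oplus W'[\partial]$, and the summand $V'$ has positive weights. Hence there are no nonzero inner derivations into $M$. By $(\mathrm{C}_{1-l})$, we have
\[
\sigma-1=(b+\zeta)_0\,\sigma\quad\text{on }V
\]
for some $b\in W[\partial]\oplus W'[\partial]$ and $\zeta\in V'$. Comparing components gives $b_0v=a_0v$ and
\[
\tfrac12a_0^2v=b_0a_0v+\zeta_0v=a_0^2v+(b_0a+\zeta)_0v.
\]
Also $a_0^2=2w_0w'_0+(w'_0w)_0$. Since $b_0a$ and $w'_0w$ lie in $V'$, we conclude that
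\begin{equation}\label{quad}
w_0w'_0v=\tilde\zeta_0v\qquad\text{for some }\tilde\zeta\in V'.
\end{equation}

\emph{Step 4: Pairing with the vacuum.}
The functional $\langle\cdot,\one\rangle$ on $V'$ vanishes on $DV'$. Since $L(1)v=0$, every $\zeta\in V'$ satisfies
\begin{equation}\label{vac}
\langle Y(v,z)\zeta,\one\rangle=(-z^{-2})^s\langle\zeta,e^{z^{-1}L(-1)}v\rangle.
\end{equation}
This series has no residue, because $s\ge1$. By skew-symmetry, $\langle\tilde\zeta_0v,\one\rangle=-\langle v_0\tilde\zeta,\one\rangle=0$.

On the other hand, put $c=\langle w',o(v)w\rangle$. From \eqref{Y}, \eqref{vac} and $L(1)w=L(1)w'=0$, we get, for $|z|>|x|>0$,
\[
\langle Y(v,z)Y(w,x)w',\one\rangle
=(-z^{-2})^s(-1)^lx^{s-2}\,c\,(z^{-1}-x^{-1})^{-s}
=\frac{(-1)^lc\,x^{2s-2}}{z^s(z-x)^s}.
\]
By commutativity in $A$ and translation invariance, it follows that
\[
\langle Y(w,x)Y(w',y)v,\one\rangle=(-1)^lc\,\frac{(x-y)^{2s-2}}{x^sy^s}.
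\]
Taking both residues gives $\langle w_0w'_0v,\one\rangle=\pm\binom{2s-2}{s-1}c$. By \eqref{quad}, $c=0$.
\end{proof}

\section{Application to the reductivity of vertex operator algebras}

By a copy of a module we mean that module with its grading shifted by a constant. We call $V$ \emph{holomorphic} if every left $V$-module is a direct sum of copies of $V$. Equivalently, $V$ is rational and is its own only irreducible module. No $C_2$-cofiniteness is included in this definition.

\begin{thm}\label{voa}
Let $V$ be a vertex operator algebra of CFT type. Assume that $\Hh(V,M)=\Zh(V,M)$ for every $V$-bimodule $M$ whose weights are positive integers. Then every left $V$-module is completely reducible. More precisely, $V$ and $V'$ are irreducible, and every left module is a direct sum of copies of them. If $L(1)V_{(1)}=0$, then $V$ is holomorphic.
\end{thm}

\begin{proof}
We use Zhu's algebra $A(V)$ \cite{Z}. It acts on $W_0$ through the operators $o(v)$, and every $A(V)$-module arises as some $W_0$. Irreducible $\N$-graded modules are determined by their lowest subspaces. Proposition \ref{key} with $l=0$ therefore shows that $[v]=0$ in $A(V)$ whenever $v$ has positive weight and $L(1)v=0$. In particular $[\omega]=0$.

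On $V_{(n)}$ we have $L(1)L(-1)=L(-1)L(1)+2n$. The nonzero eigenvalues of $L(-1)L(1)$ on $V_{(n)}$ are eigenvalues of $L(1)L(-1)$ on $V_{(n-1)}$. By induction, $L(1)L(-1)$ has positive eigenvalues on $V_{(n)}$ for $n\ge1$. Hence
\[
V_{(n)}=(V_{(n)}\cap\ker L(1))\oplus L(-1)V_{(n-1)}\qquad(n\ge2).
\]
Since $[L(-1)v]=-[L(0)v]$, the algebra $A(V)$ is spanned by $[\one]$ and the image of $V_{(1)}$, and $V_{(1)}\cap\ker L(1)$ maps to zero.

If $L(1)V_{(1)}=0$, this gives $A(V)=\C$. Otherwise choose $u\in V_{(1)}$ with $L(1)u=\one$. Then $A(V)$ is spanned by $[\one]$ and $[u]$, and $o(u)$ acts as $0$ on $V_{(0)}$ and as $-1$ on $V_{(0)}^*$. So $A(V)\cong\C\times\C$. In both cases, every $A(V)$-module is a direct sum of modules isomorphic to $V_{(0)}$ or $V_{(0)}^*$.

Let $W$ be an $\N$-graded module, and let $W^{(j)}$ be the submodule generated by $W_0,\dots,W_j$. Since $[\omega]=0$, the endomorphism $\dd-L(0)$ acts as the scalar $j$ on $W^{(j)}/W^{(j-1)}$. These scalars are distinct, so $\dd-L(0)$ is diagonalizable. Passing to an eigenspace and shifting the grading, we may assume that $\dd=L(0)$.

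Then, again because $[\omega]=0$, every nonzero subquotient of $W$ has lowest weight $0$. It follows that $W$ is generated by $W_0$, and that each irreducible $A(V)$-submodule of $W_0$ generates an irreducible $V$-module. In particular $V$ and $V'$ are irreducible, and $W$ is a direct sum of copies of them. If $A(V)=\C$, then $V'\cong V$.
\end{proof}

We turn to the converse. If $V$ is holomorphic, then $V'\cong V$. So $L(1)V_{(1)}=0$, and the pairing $(h,u)\mapsto h_1u\in\C\one$ on $V_{(1)}$ is nondegenerate.

\begin{lemma}\label{Li}
Let $V$ be holomorphic and $h\in V_{(1)}$. If $h_0=0$ on $V$, then $h=0$.
\end{lemma}

\begin{proof}
By Li's construction \cite{L}, when $L(1)h=0$ and $h_0=0$, the operators
\[
Y\Bigl(\exp\Bigl(-\sum_{k\ge1}\frac{h_k}{k}(-x)^{-k}\Bigr)v,\,x\Bigr)
\]
define a $V$-module structure on the space $V$. It is compatible with the original grading. In this module, the zero mode of $u\in V_{(1)}$ sends $\one$ to $h_1u$. In a direct sum of copies of $V$, vectors of lowest weight are annihilated by $u_0$. So $h_1u=0$ for all $u\in V_{(1)}$, and $h=0$.
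\end{proof}

\begin{prop}\label{converse}
Let $V$ be holomorphic, and let $f:V\to M$ be a derivation into a $\Z$-graded bimodule.
\begin{enumerate}
\item[\rm(a)] If the weights of $M$ are positive, then $f=0$.
\item[\rm(b)] If the weights of $M$ are nonnegative, $V_{(1)}=0$ and $V$ has no nonzero derivation into itself, then $f$ is inner.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: A vertex algebra generated by two copies of $V$.}
The maps $\iota_1v=v$ and $\iota_2v=v+f(v)$ are homomorphisms from $V$ to $V\oplus M$. By Lemma \ref{twist}, they make $V\oplus M$ a bimodule. So $V\oplus M$ carries mutually local module structures $Y^1$ and $Y^2$, with $Y^j(v,x)\one=e^{xD}\iota_jv$.

Let $B$ be the subspace generated from $\one$ by the modes of both structures. By the existence theorem for local fields \cite[Section 5.7]{LL}, $B=\coprod_{n\in\N}B_n$ is a vertex algebra with $Y(\iota_jv,x)=Y^j(v,x)$. It is generated by $\iota_1V$ and $\iota_2V$. The projection to $V$ is a homomorphism $\varepsilon:B\to V$ with $\varepsilon\iota_j=1_V$. Its kernel is $I=B\cap M$.

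Let $C^j$ be the commutant of $\iota_jV$ in $B$. Under $Y^j$, the space $B$ is a direct sum of copies of $V$, and $C^j$ is the span of their vacua. Hence $B=\iota_jV\otimes C^j$ as graded vertex algebras. The center of $B$ is $C^1\cap C^2$. It contains $B_0$, which is a commutative associative algebra. Also $\varepsilon(C^j)\subset\C\one$, so $\varepsilon$ vanishes on $C^j_n$ for $n>0$.

Write $C=C^1$ and identify $B$ with $V\otimes C$. Decompose
\[
\tau=\iota_2\omega-\iota_1\omega=\eta+\theta+c,\qquad
\eta\in V_{(2)}\otimes I_0,\quad\theta\in V_{(1)}\otimes C_1,\quad c\in C_2.
\]
The next two steps show that $\tau$ is central, in case (b) after removing a direct factor of $B$.

\emph{Step 2: Case} (a).
Here $B_0=\C\one$, so $\eta=0$. Moreover $C^1_1=I_1=C^2_1$, so $C_1$ is central. Let $\mu\in C_1^*$, extended by zero to the other $C_n$, and put $\pi=1\otimes\mu:B\to V$. Since $DC_0=0$, we have $\pi D=L(-1)\pi=\pi\,(\iota_1\omega)_0$. As $(\iota_2\omega)_0\iota_2v=D\iota_2v$, we get
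\[
\pi(\tau_0\,\iota_2v)=0\qquad(v\in V).
\]
The operator $c_0$ acts on the factor $C$, raises weights by $1$ and annihilates $C_0$. So $\pi c_0=0$. Write $\theta=\sum_ih^i\otimes c^i$. Since the $c^i$ are central,
\[
\theta_0=\sum_i\sum_{n\ge0}h^i_n\otimes c^i_{-n-1}.
\]
The operator $c^i_{-n-1}$ raises weights by $n+1$, and the component of $\iota_2v$ in $V\otimes C_0$ is $v\otimes\one$. Hence $0=\pi(\theta_0\iota_2v)=h_0v$, where $h=\pi(\theta)$. By Lemma \ref{Li}, $h=0$. Since $\mu$ is arbitrary, $\theta=0$ and $\tau\in C^1$. Exchanging $\iota_1$ and $\iota_2$ gives $\tau\in C^2$.

\emph{Step 3: Case} (b).
We use the following reduction. Suppose that $J\subset I_0$ is a finitely generated ideal of $B_0$ with $J=J^2$. Then $J$ is generated by an idempotent $q$. In the center of $B$ we have $Dq=2q\,Dq$, which forces $Dq=0$. So $B=qB\times(1-q)B$ and $qB\subset I$. We may replace $B$ by $(1-q)B$, with the induced maps $\iota_1,\iota_2,\varepsilon$, and thereby make $J=0$.

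It suffices to reach $\iota_1=\iota_2$ after finitely many such reductions. Indeed, there is then an idempotent $q\in I_0\subset M_{[0]}$ in the original algebra $B$ such that $Dq=0$ and
\[
f(v)=q_{-1}f(v)=(\iota_2v)_{-1}q-(\iota_1v)_{-1}q=-f_q(v).
\]

Since $V_{(1)}=0$, we have $\theta=0$. For the same reason, $u*u'=u_1u'$ is a commutative product on $V_{(2)}$, with $\omega*u=2u$. Extend it bilinearly over $B_0$. The element $c$ commutes with $V\otimes B_0$, and $c_1c\in C_2$. So the component in $V_{(2)}\otimes B_0$ of the identity $(\iota_2\omega)_1\iota_2\omega=2\iota_2\omega$ is
\[
(\omega+\eta)*(\omega+\eta)=2(\omega+\eta),\qquad\text{that is,}\qquad\eta*\eta=-2\eta.
\]
The ideal $J$ generated by the coordinates of $\eta$ in a basis of $V_{(2)}$ therefore satisfies $J=J^2$. After a reduction, $\eta=0$ and $\tau\in C^1$. After a second reduction, with $\iota_1$ and $\iota_2$ exchanged, we also have $\tau\in C^2$.

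\emph{Step 4: Conclusion.}
In both cases $\tau$ is now central. Therefore
\[
2\iota_2\omega=(\iota_2\omega)_1\iota_2\omega=(\iota_1\omega)_1\iota_1\omega=2\iota_1\omega.
\]
For $v\in V_{(n)}$, the element $\iota_2v$ thus has weight $n$ and eigenvalue $n$ for $(\iota_1\omega)_1$. So it lies in $V_{(n)}\otimes B_0$. Write $\iota_2v=v\otimes\one+g(v)$ with $g(v)\in V_{(n)}\otimes I_0$. In case (a), $I_0=0$, so $\iota_2=\iota_1$ and $f=0$.

In case (b), we use the theorem of Dong and Zhang \cite{DZ} that a rational vertex operator algebra is finitely generated. Let $J$ be the ideal of $B_0$ generated by the coordinates of $g(v)$, for $v$ in a finite set of homogeneous generators. Taking components in $V\otimes B_0$, we see that $\iota_2$ is a homomorphism for the $B_0$-bilinear extension of $Y$. Hence $g(V)\subset V\otimes J$, and the coordinates of the induced map $V\to V\otimes J/J^2$ are derivations from $V$ to $V$. They vanish by assumption, so $J=J^2$. A last reduction gives $\iota_2=\iota_1$.
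\end{proof}

\begin{thm}\label{range}
Let $V$ be a vertex operator algebra of CFT type with $L(1)V_{(1)}=0$.
\begin{enumerate}
\item $V$ satisfies $(\mathrm{C}_1)$ if and only if it is holomorphic.
\item $V$ satisfies $(\mathrm{C}_0)$ if and only if it is holomorphic, $V_{(1)}=0$ and $V$ has no nonzero derivation into itself.
\item For $N<0$, $V$ satisfies $(\mathrm{C}_N)$ if and only if $V=\C\one$.
\end{enumerate}
For $N\ge2$, there is such an algebra that satisfies $(\mathrm{C}_N)$ and has a left module which is not completely reducible.
\end{thm}

\begin{proof}
Part 1 follows from Theorem \ref{voa} and Proposition \ref{converse}(a).

Assume $(\mathrm{C}_0)$. Then $V$ is holomorphic by Part 1. Apply Proposition \ref{key} with $W=V$, $l=1$ and $v=\omega$. Since $L(1)$ annihilates $V_{(1)}$ and $V_{(1)}^*$, we get $\langle w',w\rangle=0$ for all $w\in V_{(1)}$ and $w'\in V_{(1)}^*$. So $V_{(1)}=0$. For the bimodule $V$, inner derivations vanish by skew-symmetry, and zero-mode derivations vanish because $V_{(1)}=0$. Hence all derivations from $V$ to $V$ vanish. The converse is Proposition \ref{converse}(b).

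Assume $(\mathrm{C}_N)$ with $N<0$. Then $V_{(1)}=0$ by Part 2, so $L(1)$ annihilates $V_{(2)}$ and $V_{(2)}^*$. Proposition \ref{key} with $W=V$, $l=2$ and $v=\omega$ gives $V_{(2)}=0$. Thus $\omega=0$ and $V=\C\one$. The converse follows from Theorem \ref{main}.

Finally, let $V$ be the rank one Heisenberg vertex operator algebra. A derivation into a bimodule with weights at least $2$ vanishes on $V_{(1)}$, which generates $V$. So it is zero, and $(\mathrm{C}_N)$ holds for $N\ge2$. But a Fock module on whose lowest subspace the zero mode acts by a Jordan block of size $2$ is not completely reducible.
\end{proof}

\begin{rema}
The vertex operator algebras of positive definite even unimodular lattices and the moonshine module $V^\natural$ are holomorphic \cite{DLM}. So they satisfy $(\mathrm{C}_1)$, although none of them satisfies (C). The algebra $V^\natural$ also satisfies $(\mathrm{C}_0)$, since $V^\natural_{(1)}=0$ and its automorphism group is finite \cite{FLM}. By Han's theorem \cite{Ha} quoted in the introduction, the condition on derivations in Part 2 follows from the other two conditions when $V$ is $C_2$-cofinite. That theorem is not used in our proofs.
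\end{rema}

\end{document}
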